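\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\def\C{\mathcal{C}}
\def\He{\mathcal{H}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\tb{\mathit{tb}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A trace formula for normal rulings]{A trace formula for normal rulings and the HOMFLY-PT polynomial of solid torus links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rutherford's theorem that the $2$-graded ruling polynomial of a Legendrian link in $J^1(S^1)$ is a coefficient of a specialization of its HOMFLY-PT polynomial. The specialization is the trace of a tangle acting on the skein module of a disk. In a basis of straight chord diagrams with negative crossings, the leading terms of this action are the rules that define a normal ruling. The proof uses no Legendrian isotopies and no Bennequin type inequality, and it does not assume the corresponding theorem in $\R^3$.
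\end{abstract}

\maketitle

\section{Introduction}

Fuchs and Tabachnikov \cite{FT} bounded the Thurston-Bennequin number of a Legendrian link $L\subset\R^3$ in terms of the degree in $a$ of its HOMFLY-PT polynomial $P_L(a,z)$. Rutherford \cite{R1} then found that the coefficient of $a^{-\tb(L)}$ counts something. It is the generating function $R^2_L(z)$ for the $2$-graded normal rulings of Chekanov-Pushkar \cite{ChP} and Fuchs \cite{F}.

For a link in the solid torus $J^1(S^1)$, the invariant $P_L$ is a linear combination of Turaev's basis elements $A_\lambda A_{-\mu}$, where $\lambda$ and $\mu$ are partitions. The $A_\lambda$ may be regarded as symmetric functions. Let $\widehat P_L(a,z)$ be the result of replacing each $A_\lambda A_{-\mu}$ with the standard inner product $(A_\lambda,A_\mu)$. This article gives a new proof of the main theorem of \cite{R2}.

\medskip
\noindent{\bf Theorem~\ref{main}} (\cite[Theorem 6.3]{R2}){\bf .}\quad
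{\it If $L\subset J^1(S^1)$ is a Legendrian link, then the coefficient of $a^{-\tb(L)}$ in $\widehat P_L(a,z)$ is $R^2_L(z)$, and no higher power of $a$ occurs.}
\medskip

The specialization has a second description in \cite{R2}, in terms of rulings. Our argument also shows that the two agree, so the theorem is obtained in both forms.

\medskip
\noindent{\bf Corollary~\ref{product}} (\cite[Theorem 5.6]{R2}){\bf .}\quad
{\it The identity $(A_\lambda,A_\mu)=R^2_{A_\lambda A_{-\mu}}(z)$ holds for all $\lambda$ and $\mu$.}
\medskip

The only earlier proof of Theorem~\ref{main} that we know is the original one, and later articles such as \cite{LaR} and \cite{LeR} quote the theorem or reuse its induction. In that proof, both sides are shown to be Legendrian isotopy invariants obeying the same skein relations. This requires the invariance theorem of \cite{ChP} and the estimate of Chmutov and Goryunov \cite{CG}. Two rewriting algorithms, with seventeen branches in all, then reduce any front to products of the $A_{\pm m}$. The rulings of these products are enumerated for each ordering of the factors, and the answer is matched with $(A_\lambda,A_\mu)$ using generating functions and the Littlewood-Richardson rule.

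We need none of these steps. Cut the front of $L$ open to get a tangle. By definition, $R^2_L$ is the trace of a product of matrices, one for each crossing or cusp, whose rows and columns are indexed by pairings of strands (Section 2). The tangle also acts on the skein module of a disk, and the trace of this action is $\widehat P_L$ up to a power of $a$ (Section 3). To compare the two, we represent a pairing by straight chords and make every crossing negative. In this basis the two sets of matrices agree modulo $a^{-1}$ (Section 4). The computation consists of one identity on three strands and a five-line table on two strands. The results we quote are standard facts about bases and idempotents in skein modules, listed as (F1)--(F3) below. None of them concerns Legendrian links.

Several of the ideas have precedents. Ruling matrices of tangles appear in the work of Su \cite{Su}, and Haiden \cite{H} uses rulings to find bases for graded Legendrian skein modules. Closest to our basis is K\'alm\'an's observation \cite{K} that the coordinates of a positive braid with respect to the negative permutation braids are ruling polynomials. He deduces this from \cite{R1} by way of an orthonormality statement, which was given a skein theoretic proof in \cite{GM}. Our chord diagrams extend negative permutation braids to arbitrary boundary orientations. For the Kauffman polynomial, An and Kim \cite{AK} build on \cite{R1} to construct a rotation equivariant basis of the skein module of a disk out of ruling matrices. Evaluating a closed-up tangle as a trace is a familiar device from topological quantum field theory, and $\widehat P_L$ was identified with an invariant of links in $S^1\times S^2$ in \cite{LaR}, using \cite{R2}. Finally, the Hecke algebra trace in Proposition~\ref{hall} is the bitrace of Halverson, Leduc and Ram \cite{HLR}, a connection with whose work was suggested in \cite{R2}.

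\section{Fronts and normal rulings in $J^1(S^1)$}

\subsection{Fronts}

Links are oriented. We present a Legendrian link $L$ by a generic front in $S^1\times\R$, whose crossings and cusps lie on distinct vertical lines. The front becomes a link diagram when its cusps are rounded and the strand of smaller slope is drawn on top at each crossing. A crossing is then positive if its strands point in the same horizontal direction, and negative otherwise. With $w(L)$ the writhe and $c(L)$ the number of right cusps,
\[
\tb(L)=w(L)-c(L).
\]

A generic vertical line meets the front in points numbered $1,\dots,N$ from the top. It determines a {\it sign sequence} $\epsilon\in\{+,-\}^N$, in which $+$ marks a strand pointing right. Such lines cut $L$ into tangles $f_1,\dots,f_p$, read from left to right, where $f_i$ runs from $\epsilon^{i-1}$ to $\epsilon^i$ and $\epsilon^p=\epsilon^0$. Each $f_i$ is a crossing $\sigma_m$, a left cusp $l_m$, or a right cusp $r_m$, involving the positions $m$ and $m+1$. We leave orientations out of this notation. Tangles and matrices always act on the right.

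\subsection{$2$-graded normal rulings}

A {\it pairing} $\rho$ of $\epsilon$ is a partition of $\{1,\dots,N\}$ into pairs, each containing one $+$ and one $-$. There are $n!$ pairings if each sign occurs $n$ times, and there are none if the signs are unbalanced. We say that $\rho$ is
\begin{itemize}
\item {\it joined} at $m$ if $\{m,m+1\}$ is one of its pairs;
\item {\it interlaced} at $m$ if $m$ and $m+1$ belong to two different pairs, and these have the form $\{i,k\}$, $\{j,l\}$ with $i<j<k<l$;
\item {\it normal} at $m$ otherwise.
\end{itemize}
Exchanging the positions $m$ and $m+1$, together with their signs, turns $\rho$ into a pairing $\rho^m$. This operation interchanges the normal and interlaced cases.

\begin{definition}
A {\it $2$-graded normal ruling} of $L$ is a choice of pairings $\rho_i$ of $\epsilon^i$, with $\rho_p=\rho_0$, subject to the following rules.
\begin{enumerate}
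\item If $f_i=l_m$, then $\rho_i$ is $\rho_{i-1}$ with the pair $\{m,m+1\}$ inserted.
\item If $f_i=r_m$, then $\rho_{i-1}$ is joined at $m$, and deleting that pair gives $\rho_i$.
\item If $f_i=\sigma_m$, then $\rho_{i-1}$ is not joined at $m$. Either $\rho_i=\rho_{i-1}^m$, or else $\rho_{i-1}$ is normal at $m$ and $\rho_i=\rho_{i-1}$. In the second case $f_i$ is a {\it switch}.
\end{enumerate}
The polynomial $R^2_L(z)$ is the sum of $z^{\#(\text{switches})-c(L)}$ over these rulings.
\end{definition}

This is the definition of \cite[Section 3]{R2}, recorded one vertical line at a time. At a switch the signs in positions $m$ and $m+1$ must be equal, since the same partition is a pairing before and after they are exchanged.

Define linear maps $M(f)$ between the free $\Z[z^{\pm1}]$-modules on pairings by
\begin{equation}\label{eq:M}
\begin{aligned}
\rho\,M(l_m)&=\rho\text{ with $\{m,m+1\}$ inserted},\\
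\rho\,M(r_m)&=\begin{cases}
z^{-1}(\rho\text{ with $\{m,m+1\}$ deleted})&\text{if $\rho$ is joined at $m$},\\
0&\text{otherwise},\end{cases}\\
\rho\,M(\sigma_m)&=\begin{cases}
0&\text{if $\rho$ is joined at $m$},\\
\rho^m+z\rho&\text{if $\rho$ is normal at $m$ and $\epsilon_m=\epsilon_{m+1}$},\\
\rho^m&\text{otherwise}.\end{cases}
\end{aligned}
\end{equation}
Expanding the matrix product gives one term for each ruling, so
\begin{equation}\label{eq:rul}
R^2_L(z)=\tr\big(M(f_1)\cdots M(f_p)\big).
\end{equation}
When $p=0$ the product is the identity matrix on the pairings of $\epsilon^0$.

\section{A trace on the skein module of the annulus}

Put $R=\Z[a^{\pm1},z^{\pm1}]$. The {\it HOMFLY-PT skein module} of a surface is the $R$-module generated by oriented diagrams with prescribed endpoints, up to regular isotopy, with these relations:
\begin{enumerate}
\item[(i)] $D_+-D_-=zD_0$, where the diagrams differ by a positive crossing, a negative crossing, and the oriented smoothing;
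\item[(ii)] a positive or negative curl may be replaced by a factor $a$ or $a^{-1}$, respectively;
\item[(iii)] a disjoint trivial circle may be replaced by a factor $(a-a^{-1})/z$.
\end{enumerate}
Write $\C$ for the skein module of the annulus. It is a commutative algebra under vertical stacking. Write $\He_n$ for the skein module of a rectangle with $n$ inputs on the left and $n$ outputs on the right. The closure of $x\in\He_n$ is denoted $\overline{x}\in\C$.

Let $A_m$ be the closure of $\sigma_1\cdots\sigma_{m-1}\in\He_m$, and let $A_{-m}$ be the same front oriented backwards. For a partition $\lambda$, possibly empty, set $A_{\pm\lambda}=A_{\pm\lambda_1}A_{\pm\lambda_2}\cdots$. Let $\C^+$ be the span of the $A_\lambda$. Embed $R$ in $K=\mathbb{Q}(a,s)$ by $z=s-s^{-1}$. We quote three facts.
\begin{enumerate}
\item[(F1)] The products $A_\lambda A_{-\mu}$ form an $R$-basis of $\C$ \cite{Tu}.
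\item[(F2)] $\He_n$ is the Hecke algebra with quadratic relation $\sigma_i^2=z\sigma_i+1$. The $n!$ positive permutation braids form an $R$-basis, with structure constants in $\Z[z]$ \cite{MT}.
\item[(F3)] $K\otimes\He_n$ is a product of matrix algebras over $K$ indexed by the partitions $\nu$ of $n$. If $E_\nu$ is a rank one idempotent in the factor $\nu$, then the closures $Q_\nu=\overline{E_\nu}$, for all $n$, form a basis of $K\otimes\C^+$. They correspond to the Schur functions under the usual identification of this algebra with symmetric functions \cite{AM}, \cite{Lu}.
\end{enumerate}
The standard inner product is the $K$-bilinear form with $(Q_\lambda,Q_\mu)=\delta_{\lambda,\mu}$.

\subsection{The trace}

Let $V_\epsilon$ be the skein module of a left half-plane whose endpoints have sign sequence $\epsilon$. If $\epsilon=(+^n,-^n)$, then $V_\epsilon\cong\He_n$: bend the inputs of the rectangle down and around to the right. Any other balanced sequence can be sorted into this one by attaching a braid, which is an invertible operation. If $\epsilon$ is unbalanced then $V_\epsilon=0$. Thus by (F2),
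\begin{equation}\label{eq:rank}
\text{$V_\epsilon$ is free, and its rank is the number of pairings of $\epsilon$.}
\end{equation}

Cut an annular diagram $D$ along a generic vertical line, with sign sequence $\epsilon$. The resulting tangle $T$ acts on $V_\epsilon$ by concatenation, and we set
\[
\theta(D)=\tr(T\colon V_\epsilon\to V_\epsilon).
\]
Two different cuts give tangles of the form $T_1T_2$ and $T_2T_1$, so $\theta(D)$ does not depend on the cut. An isotopy of a diagram is a composite of isotopies supported in small disks, and each Reidemeister move or skein relation can also be confined to a small disk. Cutting away from that disk shows that $\theta$ respects all of them. Hence $\theta$ is an $R$-linear map $\C\to R$.

\begin{proposition}\label{hall}
We have $\theta(A_\lambda A_{-\mu})=(A_\lambda,A_\mu)$, and this element lies in $\Z[z]$.
\end{proposition}

\begin{proof}
Let $\chi^\nu$ be the matrix trace on the factor $\nu$ of $K\otimes\He_n$. For $x\in\He_n$, the element $x-\sum_\nu\chi^\nu(x)E_\nu$ is traceless in each factor, and so is a sum of commutators. Commutators have zero closure. Therefore
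\[
\overline{x}=\sum_{\nu\vdash n}\chi^\nu(x)Q_\nu .
\]

If $|\lambda|\ne|\mu|$, both sides of the proposition vanish. Otherwise let $n=|\lambda|$. Cutting $A_\lambda A_{-\mu}$ gives two braids, one above the other, acting on $V_{(+^n,-^n)}\cong\He_n$. The upper one multiplies on the right by a positive braid $x$ with $\overline{x}=A_\lambda$. Slide the lower one around the bend. It then multiplies on the left by a positive braid $y$, its own rotation through $180^\circ$ in the plane. This rotation preserves each block $\sigma_1\cdots\sigma_{m-1}$ and reverses the vertical order of the blocks, so $\overline{y}=A_\mu$.

Thus $\theta(A_\lambda A_{-\mu})$ is the trace of $h\mapsto yhx$ on $\He_n$, which lies in $\Z[z]$ by (F2). On a matrix algebra the map $h\mapsto yhx$ has trace $\tr(x)\tr(y)$. Summing over the factors gives $\sum_\nu\chi^\nu(x)\chi^\nu(y)=(\overline{x},\overline{y})$.
\end{proof}

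\section{$2$-graded rulings and the HOMFLY-PT polynomial}

The {\it HOMFLY-PT polynomial} $P_L$ is the expansion of $a^{-w(L)}[L]\in\C$ in the basis (F1). It depends only on the smooth isotopy class of $L$. The $R$-linear substitution $A_\lambda A_{-\mu}\mapsto(A_\lambda,A_\mu)$ turns it into $\widehat P_L$. By Proposition~\ref{hall},
\begin{equation}\label{eq:P}
\widehat P_L=a^{-w(L)}\theta(L).
\end{equation}

\begin{theorem}\label{main}
If $L\subset J^1(S^1)$ is a Legendrian link, then the coefficient of $a^{-\tb(L)}$ in $\widehat P_L(a,z)$ is $R^2_L(z)$, and no higher power of $a$ occurs.
\end{theorem}

\begin{example}
Let $L$ be the closure of $\sigma_2^2$ with $\epsilon=(+,-,+,-)$, so that $\tb(L)=-2$. The crossingless diagrams for the pairings $\{1,2\},\{3,4\}$ and $\{1,4\},\{2,3\}$ form a basis of $V_\epsilon$. The matrix of $\sigma_2^2$ in this basis and its ruling matrix are
\[
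\begin{pmatrix}1&-za^{-1}\\0&a^{-2}\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\]
So $\widehat P_L=a^2+1$ and $R^2_L=1$.
\end{example}

\begin{corollary}\label{product}
The identity $(A_\lambda,A_\mu)=R^2_{A_\lambda A_{-\mu}}(z)$ holds for all $\lambda$ and $\mu$.
\end{corollary}

\begin{proof}
The front $L=A_\lambda A_{-\mu}$ has no cusps, so $\widehat P_L=a^{-\tb(L)}(A_\lambda,A_\mu)$. By Proposition~\ref{hall} the second factor does not involve $a$.
\end{proof}

The theorem also shows that $R^2_L$ depends only on $\tb(L)$ and the smooth type of $L$, and that a link with a $2$-graded ruling maximizes $\tb$ in its smooth type. For a front contained in a disk we have $\widehat P_L=P_L$, and we recover the HOMFLY-PT theorem of \cite{R1}.

\subsection{Proof of Theorem~\ref{main}}

From now on we draw elements of $V_\epsilon$ in a round disk $\Delta$, with the endpoints numbered clockwise. Endpoints may slide along $\partial\Delta$ without colliding. Tangles are attached in a collar of $\partial\Delta$. This can be done at any two neighboring endpoints, including $N$ and $1$. The conditions joined, interlaced and normal depend only on the cyclic order, and the definition and lemmas below do not depend on where the numbering starts.

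Let $\tau_m$ be the {\it negative} crossing between positions $m$ and $m+1$. If the signs in these positions are equal, then $\tau_m=\sigma_m^{-1}$, and
\begin{equation}\label{eq:equal}
\sigma_m=\tau_m+z,\qquad \tau_m\sigma_m=1.
\end{equation}
If they are opposite, then
\begin{equation}\label{eq:opp}
\sigma_m=\tau_m,\quad l_m\sigma_m=a^{-1}l_m,\quad \sigma_mr_m=a^{-1}r_m,\quad \sigma_m^2=1-za^{-1}r_ml_m .
\end{equation}
The last identity comes from multiplying relation (i), which here reads $\sigma_m=\sigma_m^{-1}-zr_ml_m$, by $\sigma_m$.

\begin{definition}
A {\it chord diagram} for a pairing $\rho$ joins the paired endpoints by straight chords of $\Delta$, with no triple points and with all crossings negative. A diagram is {\it radial} if, up to isotopy of $\Delta$, it is built from the empty diagram by successively attaching arcs $l_m$ and crossings $\tau_m$ anywhere around the boundary.
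\end{definition}

Put $R_0=\Z[a^{-1},z^{\pm1}]$. Let $W_\epsilon\subset V_\epsilon$ be the $R_0$-span of the radial diagrams, and let $W^k_\epsilon$ be the $R_0$-span of those with at most $k$ crossings. In particular $W_\epsilon^{-1}=0$. We usually omit $\epsilon$.

\begin{lemma}\label{radial}
Let $o$ be an interior point of $\Delta$, let $\Delta_t=o+t(\Delta-o)$, and fix $0<t_0<1$. Suppose that $D$ has only negative crossings, that inside $\Delta_{t_0}$ it consists of disjoint embedded arcs, and that outside $\Delta_{t_0}$ it consists of segments of rays from $o$ and of chords missing $\Delta_{t_0}$. Then $D$ is radial. In particular, chord diagrams are radial.
\end{lemma}

\begin{proof}
The diagram $D\cap\Delta_{t_0}$ is radial, because a nonempty family of disjoint arcs in a disk always contains one with neighboring endpoints. Now let $t$ increase to $1$. The rays are transverse to all the circles $\partial\Delta_t$. Each chord is tangent to one circle, where it enters $\Delta_t$ as a new arc $l_m$, and is transverse to the later ones. Each crossing enters as some $\tau_m$. After a small perturbation of $D$, these events happen one at a time. For the last statement, take $\Delta_{t_0}$ disjoint from the chords.
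\end{proof}

A chord diagram depends on the positions of its endpoints, but its leading term does not.

\begin{lemma}\label{triple}
If $B$ and $B'$ are chord diagrams for the same pairing, with $k$ crossings, then $B-B'\in a^{-1}W^{k-1}$.
\end{lemma}

\begin{proof}
Move the endpoints of $B$ to those of $B'$ along a generic path preserving their cyclic order. The same pairs of chords cross throughout. So the diagram changes by isotopy, except at finitely many moments when exactly three chords pass through one point $o$. It suffices to treat one such moment.

In a small disk $\Delta_{t_0}$ about $o$, the move exchanges $\tau_1\tau_2\tau_1$ and $\tau_2\tau_1\tau_2$. Any three consecutive ends, out of the six on $\partial\Delta_{t_0}$, may serve as the left side of these tangles. Of two opposite ends, one points inward and the other outward. Hence either three consecutive ends point inward, or the directions alternate. In the first case every $\tau_i$ is $\sigma_i^{-1}$, and the two tangles are equal by the braid relation. In the second case only the middle crossing of each word has equal signs, and \eqref{eq:equal} and \eqref{eq:opp} give
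\begin{align*}
\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2
&=\sigma_1(\sigma_2-z)\sigma_1-\sigma_2(\sigma_1-z)\sigma_2\\
&=z(\sigma_2^2-\sigma_1^2)=a^{-1}z^2(r_1l_1-r_2l_2).
\end{align*}
Each $r_il_i$ consists of three disjoint arcs. Placing it in $\Delta_{t_0}$ gives a diagram with $k-3$ crossings, which is radial by Lemma~\ref{radial}.
\end{proof}

We may therefore choose the positions to suit the tangle that is about to be attached.

\begin{lemma}\label{adapted}
If $\rho$ is normal at $m$, then it has a chord diagram $B$ such that $C=B\tau_m$ is a chord diagram for $\rho^m$. If the signs at $m$ and $m+1$ are opposite, then $Br_m$ is radial.
\end{lemma}

\begin{proof}
Let the endpoints $m$ and $m+1$ coincide, and place the others generically. Separating these two slightly, in either order, gives chord diagrams $B$ for $\rho$ and $C$ for $\rho^m$. They differ only by one extra crossing $o$ of $C$ next to the boundary, so $C=B\tau_m$. If the signs are opposite, erase from $C$ the two short segments joining $o$ to $\partial\Delta$, and round the corner at $o$. The result is $Br_m$, and Lemma~\ref{radial} applies to it.
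\end{proof}

Call these diagrams $B$ and $C$ {\it adapted} to $m$. A chord between neighboring endpoints crosses nothing, so the chord diagrams for pairings joined at $m$ are exactly the diagrams $Jl_m$ with $J$ a chord diagram. Call these adapted as well. Every pairing now has a diagram adapted to $m$, and \eqref{eq:equal} and \eqref{eq:opp} give the following table.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|c|c|c}
\text{pairing at $m$}&\text{signs}&D&D\sigma_m&a^{-1}Dr_m\\ \hline
\text{normal}&\text{equal}&B&C+zB&\\
\text{interlaced}&\text{equal}&C&B&\\
\text{normal}&\text{opposite}&B&C&a^{-1}Br_m\\
\text{interlaced}&\text{opposite}&C&B-za^{-1}Br_ml_m&a^{-2}Br_m\\
\text{joined}&\text{opposite}&Jl_m&a^{-1}Jl_m&z^{-1}(1-a^{-2})J
\end{array}
\end{equation}
(In the entry $a^{-1}Jl_m$, the new arc has the reverse of its orientation in $D$.) Every diagram appearing in the body of the table is radial, by Lemmas~\ref{radial} and~\ref{adapted}.

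\begin{lemma}\label{basis}
Choose any chord diagram $B_\rho$ for each pairing $\rho$ of $\epsilon$. Then the $B_\rho$ form an $R_0$-basis of $W_\epsilon$ and an $R$-basis of $V_\epsilon$. The operators $l_m$, $\sigma_m$ and $a^{-1}r_m$ carry $W$ into $W$.
\end{lemma}

\begin{proof}
Let $U^k\subset W^k$ be the $R_0$-span of those $B_\rho$ with at most $k$ crossings. We show by induction on $k$ that $U^k=W^k$, for all $\epsilon$ and all choices of the $B_\rho$. Both are zero for $k=-1$. Let $k\ge0$ and assume the claim for $k-1$, so that $W^{k-1}\subset U^k$. By Lemma~\ref{triple}, $U^k$ is then the span of {\it all} chord diagrams with at most $k$ crossings. In particular, $l_m$ carries $U^k$ into $U^k$.

A radial diagram with at most $k$ crossings is obtained by attaching arcs either to the empty diagram or to some $D\tau_m$ with $D\in W^{k-1}$. So it remains to see that $D\tau_m\in U^k$. By the inductive hypothesis we may take $D$ to be adapted to $m$, with at most $k-1$ crossings. Now $D\tau_m$ equals $D\sigma_m$ or $D\sigma_m-zD$, and \eqref{eq:table} places it in $U^k+W^{k-1}=U^k$. This completes the induction.

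Thus any choice of the $B_\rho$ spans $W$. Choosing them adapted to $m$, we see from \eqref{eq:table} that $\sigma_m$ and $a^{-1}r_m$ preserve $W$. So does $l_m$, by definition. The $R$-span of $W$ is therefore preserved by $l_m$, $r_m$, $\sigma_m$ and, by relation (i), $\sigma_m^{-1}$. Every diagram is built from the empty one by these operations, so the $B_\rho$ span $V_\epsilon$ over $R$. By \eqref{eq:rank} their number is the rank of this free module, and hence they are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{basis}, the classes of the $B_\rho$ form a $\Z[z^{\pm1}]$-basis of $W_\epsilon/a^{-1}W_\epsilon$. By Lemma~\ref{triple}, the class of $B_\rho$ depends only on $\rho$, and we identify it with $\rho$. On these quotients $l_m$ acts as $M(l_m)$. To find the action of $\sigma_m$ and $a^{-1}r_m$, use adapted diagrams and discard the multiples of $a^{-1}$ in the body of \eqref{eq:table}. What remains is the definition \eqref{eq:M} of $M(\sigma_m)$ and $M(r_m)$.

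Now cut $L$ into $f_1,\dots,f_p$. In a basis of chord diagrams for $V_{\epsilon^0}$, the operator $a^{-c(L)}f_1\cdots f_p$ has a matrix with entries in $R_0$, and this matrix reduces to $M(f_1)\cdots M(f_p)$ modulo $a^{-1}$. Taking traces and using \eqref{eq:P} and \eqref{eq:rul}, we obtain
\[
a^{\tb(L)}\widehat P_L=a^{-c(L)}\theta(L)\ \in\ R^2_L(z)+a^{-1}\Z[a^{-1},z^{\pm1}].\qedhere
\]
\end{proof}

\end{document}
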